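\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\hq}{\widehat{q}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\oC}{\overline{C}}
\newcommand{\bQ}{\mathbf{Q}}

\begin{document}

\title{Optimal Bounds for Perturbed Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solan and Vieille showed that the stationary distribution of a finite Markov
chain is stable when frequent transitions undergo a small relative change and
rare transitions remain rare. We characterize, by at most $n-1$ linear
inequalities, the pairs of stationary distributions that such a perturbation
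can produce on $n$ states. This gives the best constant in their theorem, and
the exact range of parameters in which its conclusion holds. The results remain
true under a weaker notion of closeness. The proofs use flows across cuts.
\end{abstract}

\bigskip

Primary subject classification: 60J10

Secondary subject classification: 15B51

\section{Introduction}

Let $q$ be an irreducible transition matrix over a set $S$ of $n$ states, with
stationary distribution $\mu$, and let $\hq$ be a perturbation of $q$. We ask
how far the stationary distribution $\hmu$ of $\hq$ can be from $\mu$, when only
the transitions that are often used are known to be accurate.

The classical estimates, which go back to Schweitzer \cite{Sch68}, multiply a
norm of $q-\hq$ by a condition number of $q$; see \cite{ChoMey00} and the survey
\cite{ChoMey01}. O'Cinneide \cite{Oci93} showed that no condition number is
needed if \emph{every} off-diagonal entry has a small relative error. Thiede,
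Van Koten and Weare \cite{TVW15} allowed the support of the matrix to change,
and attached to each entry a sensitivity defined through hitting probabilities.
The computation of extreme stationary probabilities over a given convex set of
matrices is studied in \cite{SQK26}.

The work closest to ours is that of Solan and Vieille \cite{SolVie03}. Let
$\zeta_q$ be the smallest long-run frequency with which the chain leaves a
non-empty proper subset of $S$. They call $\hq$ $(\eps,\beta)$-close to $q$ if
$\hq(t|s)$ has relative error at most $\beta$, except possibly when both
$\mu_sq(t|s)$ and $\mu_s\hq(t|s)$ are less than $\eps\zeta_q$. With
$L=\sum_{k=1}^{n-1}\binom nk k^n$, their main theorem states that if
\begin{equation}
\beta<2^{-n}\quad\text{and}\quad \eps<\frac{\beta(1-\beta)}{Ln^4},
\label{oldrange}
\end{equation}
then $\hq$ is irreducible and $|1-\hmu_s/\mu_s|\le 18L\beta$ for all $s$. The
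constant $L$ is at least $n(n-1)^n$. We know of no later improvement of this
theorem.

We improve it in three ways. First, we find its optimal form. Irreducibility is
guaranteed if and only if $\beta<1$ and $\eps\le1/\lfloor n^2/4\rfloor$; no
relation between $\eps$ and $\beta$ is needed. Throughout this range we compute
the supremum $R$ of $\hmu_s/\mu_s$ exactly. It satisfies
\[
\Big(\frac{1+\beta}{1-\beta}\Big)^{n-1}e^{N\eps}\le R\le
\Big(\frac{1+\beta}{1-\beta}\Big)^{n-1}e^{4N\eps},\qquad
N=\frac{(n-1)(n-2)(n+3)}6 .
\]

Second, we determine all the pairs $(\mu,\hmu)$ that can occur. They are
described by explicit linear inequalities between the ratios $\hmu_s/\mu_s$,
listed in decreasing order. Any bound on any distance between $\mu$ and $\hmu$ in
terms of $n$, $\eps$ and $\beta$ is thus a consequence of these inequalities.

Third, we weaken the hypothesis. The transition $s\to t$ need only be compared
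with the cuts that separate $s$ from $t$, so that a bottleneck elsewhere in the
chain is irrelevant. The constants do not change.

The estimates of \cite{SolVie03} come from the graph formulas of Freidlin and
Wentzell \cite{FreWen}. We instead balance the flow across the level sets of
$\hmu/\mu$. Sorting a density and examining its level sets is a standard device
in the theory of conductance \cite{SinJer89}, \cite{LovSim90}, and measuring an
edge against the connectivity of its endpoints is familiar from cut
sparsification \cite{FHHP11}. The point here is that the resulting inequalities
can be made both necessary and sufficient. The method also gives bounds of
polynomial order for exit distributions, for lengths of visits, and for
perturbations confined to a subset of states.

Section \ref{secresults} states the results and compares them with earlier
ones. Section \ref{secprelim} collects facts on flows and cuts. Section
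\ref{secproof} contains the proofs of the main results, and Section
\ref{secvariation} treats perturbations on a subset.

\section{Notation and results\label{secresults}}

The set $S$ has $n\ge2$ elements. A \emph{cut} is a non-empty proper subset $C$
of $S$, and $\oC=S\setminus C$. For an array $\phi$ indexed by pairs of states,
$\phi(A,B)=\sum_{s\in A,t\in B}\phi(s,t)$. We write $\mu_A=\sum_{s\in A}\mu_s$
and $\|\mu-\hmu\|_{TV}=\max_A|\mu_A-\hmu_A|$.

\subsection{Main results}

Throughout, $q$ is an irreducible transition matrix with stationary distribution
$\mu$, and $\hq$ is a second transition matrix over $S$. Put
\[
f(s,t)=\mu_sq(t|s),\qquad g(s,t)=\mu_s\hq(t|s),\qquad F(C)=f(C,\oC),
\]
and, the minima being taken over cuts,
\[
\zeta_q=\min_C F(C),\qquad
\zeta_q(s,t)=\min_{C:\ s\in C,\ t\notin C}F(C)\quad(s\ne t).
\]

\begin{definition}
Let $\eps,\beta>0$, and consider the inequality
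\begin{equation}
|\hq(t|s)-q(t|s)|\le\beta q(t|s).\label{rel}
\end{equation}
The matrix $\hq$ is \emph{$(\eps,\beta)$-close} to $q$ \cite{SolVie03} if
(\ref{rel}) holds for all $s,t$ with $\max\{f(s,t),g(s,t)\}\ge\eps\zeta_q$. It is
\emph{weakly $(\eps,\beta)$-close} to $q$ if (\ref{rel}) holds for all $s\ne t$
with $\max\{f(s,t),g(s,t)\}\ge\eps\zeta_q(s,t)$.
\end{definition}

Closeness implies weak closeness, since $\zeta_q(s,t)\ge\zeta_q$. Both relations
become weaker as $\eps$ or $\beta$ increases.

Set $M=\lfloor n^2/4\rfloor=\max_k k(n-k)$ and, when $\beta<1$,
$\rho=(1+\beta)/(1-\beta)$. For $1\le k\le n-1$ and $x\in\mathbb{R}^n$, set
\[
d_k=k(n-k)-1,\qquad \sigma_k(x)=k\sum_{j>k}x_j-x_{k+1}.
\]
Thus $\sigma_k$ is a linear form in $x_{k+1},\dots,x_n$ whose coefficients are
non-negative and add up to $d_k$. For $\beta\in(0,1)$ and $\eps\in(0,1/M]$, define
$x_n,x_{n-1},\dots,x_1$ by
\begin{equation}
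x_n=1,\qquad
x_k=\frac{(1+\beta)x_{k+1}+\eps\sigma_k(x)}{(1-\beta)(1-d_k\eps)},
\label{recursion}
\end{equation}
and let $R=R_n(\eps,\beta)=x_1$.

\begin{theorem}
\label{thmain}Let $\beta\in(0,1)$ and $\eps\in(0,1/M]$.
\begin{enumerate}
\item If $\hq$ is weakly $(\eps,\beta)$-close to $q$, then $\hq$ is irreducible,
and its stationary distribution satisfies
\[
\frac1R\le\frac{\hmu_s}{\mu_s}\le R\ \text{ for all }s\in S,\qquad
\|\mu-\hmu\|_{TV}\le\frac{\sqrt R-1}{\sqrt R+1}.
\]
\item None of these three bounds can be improved, for any such $n,\eps,\beta$,
even if $\hq$ is required to be $(\eps,\beta)$-close to $q$.
\end{enumerate}
If instead $\beta\ge1$ or $\eps>1/M$, then a reducible matrix can be
$(\eps,\beta)$-close to an irreducible one, and $\hmu_s/\mu_s$ is unbounded over
the $(\eps,\beta)$-close pairs of irreducible matrices.
\end{theorem}

In particular, the best bound on $|1-\hmu_s/\mu_s|$ is $R-1$. We derive Theorem
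\ref{thmain} from the following description of all attainable pairs.

\begin{theorem}
\label{thchar}Let $n\ge3$, $\beta\in(0,1)$ and $\eps>0$. Let $\mu,\hmu$ be
probability distributions over $S$ with full support, and let $h_1\ge\dots\ge h_n$
be the ratios $\hmu_s/\mu_s$ in decreasing order. The following are equivalent.
\begin{enumerate}
\item[(i)] There are irreducible matrices $q,\hq$, with stationary distributions
$\mu,\hmu$, such that $\hq$ is $(\eps,\beta)$-close to $q$.
\item[(ii)] The same holds with weak $(\eps,\beta)$-closeness.
\item[(iii)] For every $k\in\{1,\dots,n-1\}$ such that $k(n-k)\eps\le1$,
\begin{equation}
(1-\beta)(1-d_k\eps)\,h_k<(1+\beta)\,h_{k+1}+\eps\,\sigma_k(h).\label{char}
\end{equation}
\end{enumerate}
For $n=2$ the equivalence holds with $\le$ in place of $<$ in (\ref{char}).
\end{theorem}

The next statement gives the size of $R$. Note that
$\sum_{k=1}^{n-1}d_k=N=(n^3-7n+6)/6$.

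\begin{proposition}
\label{propsize}For all $\beta\in(0,1)$ and $\eps\in(0,1/M]$,
\begin{equation}
e^{N\eps}\le\prod_{k=1}^{n-1}\frac1{1-d_k\eps}\le\frac R{\rho^{n-1}}
\le\prod_{k=1}^{n-1}\frac{1+d_k\eps}{1-d_k\eps}\le e^{4N\eps}.\label{size}
\end{equation}
For fixed $n$, $R=1+2(n-1)\beta+2N\eps+O((\beta+\eps)^2)$ as $\beta,\eps\to0$.
\end{proposition}

\subsection{Examples and comparison with earlier bounds}

For two and three states, (\ref{recursion}) gives $R_2=\rho$ and
\[
R_3=\frac{(1+\beta)(1+\beta+\eps)}{(1-\beta)^2(1-\eps)^2}
+\frac{\eps}{(1-\beta)(1-\eps)}.
\]
As $\eps\to0$, $R$ tends to $\rho^{n-1}$. This is the known bound for entry-wise
relative perturbations: O'Cinneide's estimate \cite{Oci93}, in the form that
follows from the tree formula of \cite{FreWen}.

In the range (\ref{oldrange}) one has $\log\rho\le 2\beta/(1-\beta^2)\le
\frac{32}{15}\beta$ and $4N\eps\le\beta/6$. Hence $\log R\le2.3(n-1)\beta<0.6$,
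and so
\[
|1-\hmu_s/\mu_s|\le4(n-1)\beta .
\]
The factor $18L$ of \cite{SolVie03} is thus replaced by $4(n-1)$. For a numerical
comparison take $n=10$, so that $L>10^{11}$ and $N=156$. To guarantee a relative
error of at most $25\%$, the theorem of \cite{SolVie03} needs $\beta<10^{-12}$ and
$\eps<10^{-27}$. By (\ref{size}), $\beta=5\cdot10^{-3}$ and $\eps=2\cdot10^{-4}$
are enough.

\bigskip

The following example shows what weak closeness adds. Let $q$ be the symmetric
matrix over $\{1,2,3,4\}$ whose non-zero entries above the diagonal are
$q(2|1)=q(3|2)=1/4$ and $q(4|3)=\tau<1/4$. Then $\mu$ is uniform,
$\zeta_q=\tau/4$ and $\zeta_q(1,3)=1/16$. Obtain $\hq$ by moving probability
$\theta<1/16$ from the transition $1\to1$ to the transition $1\to3$. The support
changes, so \cite{Oci93} does not apply. The mean first passage time bound of
\cite{ChoMey00} is of order $\theta/\tau$, and closeness requires
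$\eps>\theta/\tau$. However, $\hq$ is weakly close to $q$ for all $\eps>4\theta$
and $\beta>0$. Since $N=7$, we get $|\log(\hmu_s/\mu_s)|\le112\,\theta$, whatever
$\tau$ is.

The scale $\zeta_q(s,t)$ cannot be replaced by one of larger order. Indeed, take
any $q$, and suppose that $\hq$ is obtained by moving probability
$\theta\zeta_q(s,t)/\mu_s$ from $s\to s$ to $s\to t$. Equation (\ref{balance})
below, applied to a cut that attains $\zeta_q(s,t)$, gives $h_1/h_n\ge1+\theta$.

Optimality in Theorem \ref{thmain} refers to bounds in terms of $n,\eps,\beta$.
For an individual chain, estimates that use its hitting probabilities, such as
those of \cite{TVW15}, may be smaller.

\subsection{Perturbations on a subset of states}

Let $\mathbf{P}_{s,q}$ be the law of the chain $(\mathbf{s}_j)_{j\ge0}$ with
matrix $q$ and initial state $s$, and let
$T_A=\min\{j\ge0:\mathbf{s}_j\in A\}$. Fix $S_1\subseteq S$ with
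$n_1=|S_1|\ge2$. For $u\in S$ and $s,t\in S_1$, set
\[
H(u,t)=\mathbf{P}_{u,q}(\mathbf{s}_{T_{S_1}}=t),\qquad
f^*(s,t)=\sum_{u\in S}f(s,u)H(u,t).
\]
Thus $f^*$ is the flow of the chain watched only while it is in $S_1$. With
minima over the non-empty proper subsets $C$ of $S_1$, let
\[
\zeta_q^*=\min_Cf^*(C,S_1\setminus C),\qquad \zeta_q^1=\min_CF(C).
\]

\begin{theorem}
\label{thvariation}Let $\beta\in(0,1)$, and let $\delta>0$ satisfy
$k(n-k)\delta<1$ for $1\le k<n_1$. Assume that $\hq(\cdot|s)=q(\cdot|s)$ for
$s\notin S_1$, and that (\ref{rel}) holds for all $s\ne t$ with
$\max\{f(s,t),g(s,t)\}\ge\delta\zeta_q^*$.
\begin{enumerate}
\item The matrix $\hq$ has a unique recurrent class, and this class contains
$S_1$. Its stationary distribution satisfies, for all $s\in S_1$,
\[
\frac1{R^*}\le\frac{\hmu_s/\hmu_{S_1}}{\mu_s/\mu_{S_1}}\le R^*,\quad\text{where }
R^*=\prod_{k=1}^{n_1-1}\frac{1+\beta+k(n-k)\delta}{(1-\beta)(1-k(n-k)\delta)}.
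\]
\item If $\mathbf{P}_{s,q}(T_{\{t\}}<T_{S\setminus S_1})\ge a$ for all distinct
$s,t\in S_1$, then $\zeta_q^*\ge a\zeta_q^1$.
\end{enumerate}
\end{theorem}

The corresponding result of \cite{SolVie03} assumes the mixing condition of part
2, uses the threshold $\eps\zeta_q^1$, and requires
$\eps<\frac12(a/L)^n\beta(1-\beta)/(Ln^4)$. Part 1 needs no mixing condition. By
part 2, it applies to their setting with $\delta=\eps/a$, as soon as $\eps<a/M$.

The linear dependence on $a$ is unavoidable. Let $S=\{1,2,1',2'\}$,
$S_1=\{1,2\}$ and $a\le1/3$. From $i\in S_1$ the chain moves to each of $1$ and $2$
with probability $a$, and otherwise to $i'$, from which it returns to $i$. The
mixing condition holds, and $\zeta_q^1=(1-a)\mu_1$. If $\eps>3a$, the threshold
$\eps\zeta^1_q$ allows us to transfer all the probability of $1\to2$ to $1\to1$.
State $2$ can then no longer be reached from state $1$.

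\subsection{Other quantities}

For a cut $C$ and $s\in C$, let $\bQ_{s,q}(\cdot|C)$ be the law of
$\mathbf{s}_{T_{\oC}}$ under $\mathbf{P}_{s,q}$. Let $K_C=\mu_C/F(C)$ be the
long-run average length of a visit to $C$, and let $\widehat K_C$ be the same
quantity for $\hq$.

\begin{theorem}
\label{thother}Let $\beta\in(0,1)$, $\eps\in(0,1/M]$, and let $\hq$ be
$(\eps,\beta)$-close to $q$. For every cut $C$ with $k$ elements:
\begin{enumerate}
\item $\|\bQ_{s,q}(\cdot|C)-\bQ_{s,\hq}(\cdot|C)\|_{TV}\le
\frac k4\log\rho+\frac12(n-1)k(k+1)\eps$ for all $s\in C$.
\item $R^{-2}\le\widehat K_C/K_C\le R^2$.
\end{enumerate}
\end{theorem}

In \cite{SolVie03}, under (\ref{oldrange}), exit probabilities are compared
within $12L\beta$, and lengths of visits within a factor $2n^2$. The factor $R^2$
tends to $1$ as $\eps,\beta\to0$. We do not claim that the constants in Theorems
\ref{thvariation} and \ref{thother} are the best possible.

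\section{Preliminaries\label{secprelim}}

\subsection{Standard facts}

A non-negative array $\phi$ is a \emph{circulation} if
$\phi(s,S\setminus\{s\})=\phi(S\setminus\{s\},s)$ for every $s$. A distribution
$\mu$ is stationary for $q$ if and only if $(\mu_sq(t|s))$ is a circulation. For
any array, the net outflow $\phi(C,\oC)-\phi(\oC,C)$ of a set is the sum of the
net outflows of its elements. This has two consequences.

\begin{itemize}
\item[\textbf{F1}] A circulation satisfies $\phi(C,\oC)=\phi(\oC,C)$ for every
cut $C$.
\item[\textbf{F2}] If $S=\{1,\dots,n\}$ and this equality holds for the cuts
$C_k=\{1,\dots,k\}$, $1\le k<n$, then $\phi$ is a circulation.
\end{itemize}

By \textbf{F1}, $F(C)=F(\oC)$. Likewise, if $\hmu$ is stationary for $\hq$ and
$h_s=\hmu_s/\mu_s$, then for every cut $C$
\begin{equation}
\sum_{s\in C}h_s\,g(s,\oC)=\sum_{t\in\oC}h_t\,g(t,C).\label{balance}
\end{equation}

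\begin{lemma}
\label{lemmatv}Let $\nu,\nu'$ be probability distributions with the same finite
support, on which $\max(\nu'/\nu)\le r\min(\nu'/\nu)$. Then
\[
\|\nu-\nu'\|_{TV}\le\frac{\sqrt r-1}{\sqrt r+1}\le\frac14\log r .
\]
\end{lemma}

\begin{proof}
If $\nu_A=p$, then $\nu'_A\le rp/(1+(r-1)p)$. The difference between this bound
and $p$ is largest at $p=1/(1+\sqrt r)$, where it equals
$(\sqrt r-1)/(\sqrt r+1)=\tanh(\frac14\log r)$.
\end{proof}

The next formula is used only for Theorem \ref{thother}. Given a cut $C$, a
\emph{$C$-graph} is a map $\gamma:C\to S$ such that the path
$s,\gamma(s),\gamma(\gamma(s)),\dots$ reaches $\oC$ for every $s\in C$. Its weight
under $q$ is $\prod_{s\in C}q(\gamma(s)|s)$.

\begin{proposition}[{\cite[Chapter 6, Section 3]{FreWen}}]
\label{propfw}Let $q$ be irreducible, and draw a $C$-graph with probability
proportional to its weight. The state at which the path from $s\in C$ reaches
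$\oC$ has law $\bQ_{s,q}(\cdot|C)$.
\end{proposition}

\subsection{The perturbed flow across a cut}

\begin{lemma}
\label{lemmacut}Let $\beta\in(0,1)$, and let $\hq$ be weakly $(\eps,\beta)$-close
to $q$. Let $C$ be a cut with $k$ elements, where $k(n-k)\eps\le1$. Then
\begin{equation}
g(C,\oC)\ge(1-\beta)(1-d_k\eps)F(C)>0,\label{cutlow}
\end{equation}
and the first inequality is strict if $n\ge3$. Moreover, for all non-negative
numbers $(y_t)_{t\in\oC}$ with maximum $y^*$,
\begin{equation}
\sum_{t\in\oC}y_t\,g(t,C)\le
\Big((1+\beta-\eps)y^*+\eps k\sum_{t\in\oC}y_t\Big)F(C).\label{cutup}
\end{equation}
\end{lemma}

\begin{proof}
Write $F=F(C)=F(\oC)>0$. Call a pair in $C\times\oC$ or in $\oC\times C$
\emph{rare} if both $f$ and $g$ are less than $\eps F$ on it. For all pairs $(s,t)$
in these two sets we have $\zeta_q(s,t)\le F$. Hence $|g-f|\le\beta f$ on those
that are not rare.

Each of the two sets has $k(n-k)$ pairs, on which $f$ adds up to
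$F\ge k(n-k)\eps F$. So each contains a pair with $f\ge\eps F$, and has at most
$d_k$ rare pairs.

The sum of $f$ over the rare pairs of $C\times\oC$ is therefore at most
$d_k\eps F$. It is strictly less if $d_k\ge1$, which is the case when $n\ge3$.
Summing $g\ge(1-\beta)f$ over the other pairs gives the first inequality in
(\ref{cutlow}). The second holds because $1-d_k\eps\ge\eps$.

Now choose $(t_0,s_0)\in\oC\times C$ with $f(t_0,s_0)\ge\eps F$. Define an array
$b$ on $\oC\times C$ by $b=(1+\beta)f$, except that
$b(t_0,s_0)=(1+\beta)f(t_0,s_0)-\eps F$. Then $b\ge0$, the entries of $b$ add up
to $(1+\beta-\eps)F$, and $g\le b+\eps F$ on every pair, rare or not. Multiplying
the last inequality at $(t,s)$ by $y_t$ and summing gives (\ref{cutup}).
\end{proof}

\section{Proofs of the main results\label{secproof}}

\subsection{A family of close pairs}

In this subsection $S=\{1,\dots,n\}$, $\beta\in(0,1)$, $0<\eta<\eps$, and $\mu$ is
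any distribution with full support. A triple $(F_k,u_k,v_k)$ of non-negative
numbers is \emph{admissible for $k$} if, with $w_k=F_k-d_k\eta$,
\begin{itemize}
\item $F_k\ge\max\{1,d_k\eta\}$ and $|v_k-F_k|\le\beta F_k$;
\item either $|u_k-w_k|\le\beta w_k$, or $\max\{u_k,w_k\}<\eps$.
\end{itemize}
Given $\lambda>0$ and an admissible triple for each $k<n$, define the off-diagonal
entries of $q$ and $\hq$ by the following table, in which $j\ge i+2$.
\[
\begin{array}{c|cccc}
(s,t) & (k,k+1) & (k+1,k) & (i,j) & (j,i)\\ \hline
\mu_sq(t|s)/\lambda & w_k & F_k & \eta & 0\\
\mu_s\hq(t|s)/\lambda & u_k & v_k & 0 & \eta
\end{array}
\]
The diagonal entries are chosen so that rows add up to $1$. Thus the perturbation
reverses the direction of all long jumps.

\begin{lemma}
\label{lemmafamily}For $\lambda$ small enough, $q$ and $\hq$ are transition
matrices, and:
\begin{enumerate}
\item $q$ is irreducible with stationary distribution $\mu$, and $\hq$ is
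$(\eps,\beta)$-close to $q$.
\item $\hq$ is irreducible if and only if $u_k>0$ for all $k$.
\item A distribution $\hmu=(h_s\mu_s)_{s\in S}$ is stationary for $\hq$ if
\begin{equation}
h_ku_k=h_{k+1}v_k+\eta\,\sigma_k(h)\quad\text{for all }k<n.\label{target}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
As $\lambda\to0$ all diagonal entries tend to $1$. For small $\lambda$ they are
therefore positive and satisfy (\ref{rel}).

Exactly $d_k$ pairs $(i,j)$ with $j\ge i+2$ have $i\le k<j$. Hence
$f(C_k,\oC_k)=\lambda(w_k+d_k\eta)=\lambda F_k=f(\oC_k,C_k)$, and $\mu$ is
stationary for $q$ by \textbf{F2}. The cycle $n\to n-1\to\dots\to1\to n$ has
positive probability (if $n=2$, because $w_1=F_1$), so $q$ is irreducible.

Every cut $C$ separates some $k$ from $k+1$, so that
$F(C)=F(\oC)\ge\lambda F_k\ge\lambda$. Thus $\zeta_q\ge\lambda$. On each pair at
which (\ref{rel}) fails, both $f$ and $g$ are less than
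$\lambda\eps\le\eps\zeta_q$. This proves part 1.

All the $v_k$ are positive, and under $\hq$ the only possible way out of $C_k$ is
the transition $k\to k+1$. This proves part 2.

Finally, after multiplication by $\lambda$, the two sides of (\ref{target}) are
the flows of $(\hmu_s\hq(t|s))$ out of $C_k$ and into $C_k$. Part 3 follows from
\textbf{F2}.
\end{proof}

\subsection{Proof of Theorem \ref{thchar}}

Label the states $1,\dots,n$ so that $h_s=\hmu_s/\mu_s$. It is clear that (i)
implies (ii).

\medskip

\begin{proof}[Proof that (ii) implies (iii)]
Let $k(n-k)\eps\le1$. Since $h_s\ge h_k$ on $C_k$, (\ref{cutlow}),
(\ref{balance}) and (\ref{cutup}) give in turn
\begin{align*}
(1-\beta)(1-d_k\eps)h_kF(C_k)&\le\sum_{s\le k}h_s\,g(s,\oC_k)
=\sum_{t>k}h_t\,g(t,C_k)\\
&\le\big((1+\beta)h_{k+1}+\eps\sigma_k(h)\big)F(C_k).
\end{align*}
The first inequality is strict when $n\ge3$. Divide by $F(C_k)$.
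\end{proof}

\begin{proof}[Proof that (iii) implies (i)]
Choose $\eta\in(0,\eps)$ so close to $\eps$ that, for every $k<n$,
\begin{align}
(1-\beta)(1-d_k\eta)h_k&\le(1+\beta)h_{k+1}+\eta\sigma_k(h)
&&\text{if }k(n-k)\eps\le1,\label{eta1}\\
1-d_k\eta&<\eps&&\text{if }k(n-k)\eps>1.\label{eta2}
\end{align}
This is possible. For $n\ge3$ all these inequalities are strict at $\eta=\eps$,
and for $n=2$ they do not involve $\eta$.

By Lemma \ref{lemmafamily}, it is enough to find, for each $k$ separately, an
admissible triple that satisfies the $k$-th equation of (\ref{target}). Note that
this equation forces $u_k>0$.

Fix $k$ and let $F^0=\max\{1,d_k\eta\}$. On the connected set
$[F^0,\infty)\times[-\beta,\beta]$ consider the continuous function
\[
D(F,\theta)=h_k(1-\theta)(F-d_k\eta)-h_{k+1}(1+\theta)F-\eta\sigma_k(h).
\]
Since $h_k\ge h_{k+1}>0$ and $\beta>0$, $D(F,-\beta)\to+\infty$ as $F\to\infty$.

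Suppose first that $D(F^0,\beta)\le0$. Then $D$ vanishes at some point
$(F,\theta)$, and we take
\[
F_k=F,\qquad u_k=(1-\theta)(F-d_k\eta),\qquad v_k=(1+\theta)F .
\]

Suppose next that $D(F^0,\beta)>0$. Then $k(n-k)\eps>1$, for otherwise $F^0=1$
and (\ref{eta1}) would give $D(F^0,\beta)\le0$. Take $F_k=F^0$ and
$v_k=(1+\beta)F^0$, and let $u_k$ be determined by (\ref{target}). By
(\ref{eta2}), $w_k=\max\{1-d_k\eta,0\}<\eps$. The inequality $D(F^0,\beta)>0$ says
that $u_k<(1-\beta)w_k$. So both $u_k$ and $w_k$ are less than $\eps$, and the
triple is admissible.
\end{proof}

\subsection{Proof of Theorem \ref{thmain}}

\begin{proof}[Proof of part 1]
Since $\eps\le1/M$, (\ref{cutlow}) holds for every cut. Hence $\hq$ has no
non-empty proper closed set, and is irreducible. By Theorem \ref{thchar}, the
ordered ratios satisfy (\ref{char}), at least in its weak form, for every $k<n$.
As $\sigma_k$ has non-negative coefficients, comparison with (\ref{recursion})
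gives $h_k\le x_kh_n$ by downward induction on $k$. In particular $h_1\le Rh_n$.

The average of $\hmu_s/\mu_s$ under $\mu$ is $1$, so $h_n\le1\le h_1$. It follows
that $h_1\le R$ and $h_n\ge1/R$. The third bound follows from Lemma
\ref{lemmatv}.
\end{proof}

\begin{proof}[Proof of part 2]
Let $\beta'\in(0,\beta)$, and let $x'$ solve (\ref{recursion}) with $\beta'$ in
place of $\beta$. The sequence $x'$ is decreasing and satisfies the strict
inequalities (\ref{char}). These are homogeneous. Hence, for every $\mu$ with full
support on $\{1,\dots,n\}$, statement (i) of Theorem \ref{thchar} holds for $\mu$
and
\[
\hmu_s=\frac{\mu_sx'_s}{\sum_t\mu_tx'_t}.
\]
Write $r=x'_1$. As $\mu_n\to1$ we have $\hmu_1/\mu_1\to r$. As $\mu_1\to1$ we have
$\hmu_n/\mu_n\to1/r$. As $\mu_1\to1/(1+\sqrt r)$ and $\mu_1+\mu_n\to1$, we have
$\hmu_1-\mu_1\to(\sqrt r-1)/(\sqrt r+1)$. Finally, $r\to R$ as $\beta'\to\beta$.
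\end{proof}

\begin{proof}[Proof of the last assertion]
Let $\beta\ge1$. The identity matrix is $(\eps,\beta)$-close to every irreducible
$q$ whose diagonal entries are at least $1/2$. Unboundedness follows from part 2,
applied to $\min\{\eps,1/M\}$ and to $\beta'<1$: by (\ref{recursion}), the
corresponding constant tends to infinity as $\beta'\to1$.

Let now $\beta<1$ and $\eps>1/M$. Put $\ell=\lfloor n/2\rfloor$, so that
$\ell(n-\ell)\eps>1$, and choose $\eta\in(0,\eps)$ with $1-d_\ell\eta<\eps$. In
Lemma \ref{lemmafamily} take $v_k=F_k=\max\{1,d_k\eta\}$ for all $k$, $u_k=w_k$
for $k\ne\ell$, and $u_\ell=0$. These triples are admissible, because
$w_\ell<\eps$, and $\hq$ is reducible.

Finally, let $h_1=\dots=h_\ell>h_{\ell+1}=\dots=h_n>0$. Inequality (\ref{char}) is
not required for $k=\ell$, and it holds for every other $k$ because
$h_k=h_{k+1}$. By Theorem \ref{thchar}, $h_1/h_n$ can thus be arbitrarily large.
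Letting $\mu_n\to1$ as above, so can $\hmu_1/\mu_1$.
\end{proof}

\subsection{Proof of Proposition \ref{propsize}}

The sequence $x$ is decreasing, so $0\le\sigma_k(x)\le d_kx_{k+1}$. By
(\ref{recursion}),
\[
\frac{\rho}{1-d_k\eps}\le\frac{x_k}{x_{k+1}}\le\rho\,\frac{1+d_k\eps}{1-d_k\eps}.
\]
Multiplying over $k$ gives the two middle inequalities of (\ref{size}), and the
first one follows from $1-y\le e^{-y}$. For fixed $n$, every $x_j$ is
$1+O(\beta+\eps)$. Hence $x_k/x_{k+1}=1+2\beta+2d_k\eps+O((\beta+\eps)^2)$, which
gives the expansion of $R$.

For the last inequality of (\ref{size}), let
$\Lambda(\eps)=-\sum_k\log(1-d_k\eps)$. Since $\prod_k(1+d_k\eps)\le e^{N\eps}$, we
need $\Lambda(\eps)\le3N\eps$. This is trivial for $n=2$, so let $n\ge3$. As
$\Lambda$ is convex and $\Lambda(0)=0$, it suffices to treat $\eps=1/M$. We use
Stirling's bound $p^p/p!\le e^p/\sqrt{2\pi p}$.

If $n=2p$, then $M=p^2$ and $M-d_{p\pm j}=j^2+1$. Therefore
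\[
e^{\Lambda(1/M)}=p^2\prod_{j=1}^{p-1}\Big(\frac{p^2}{j^2+1}\Big)^2
\le p^2\Big(\frac{p^p}{p!}\Big)^4\le\frac{e^{2n}}{4\pi^2}.
\]
If $n=2p+1$, then $M=p(p+1)$ and $M-d_{p-j}=M-d_{p+1+j}=j(j+1)+1$. Therefore
\[
e^{\Lambda(1/M)}\le\Big(\frac{p^p(p+1)^p}{(p-1)!\,p!}\Big)^2
=\Big(p\cdot\frac{p^p}{p!}\cdot\frac{(p+1)^{p+1}}{(p+1)!}\Big)^2
\le\frac{e^{2n}}{4\pi^2}.
\]
Since $\log(4\pi^2)>7/2$, in both cases
\[
M\Lambda(1/M)\le\frac{n^2}4\Big(2n-\frac72\Big)\le\frac{n^3-7n+6}2=3N .
\]
The second inequality amounts to $7n^2\ge28n-24$, which holds for $n\ge3$.
\ \rule{0.5em}{0.5em}

\subsection{Proof of Theorem \ref{thother}}

Fix a cut $C$ with $k$ elements and $s\in C$. For $y\in S$, let $\mu_yz_y$ be the
expected number, under $\mathbf{P}_{s,q}$, of stages $j<T_{\oC}$ at which
$\mathbf{s}_j=y$. Thus $z=0$ on $\oC$.

\begin{lemma}
\label{lemmagreen}$\sum_{y\in C}z_y\le k(k+1)/(2\zeta_q)$.
\end{lemma}

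\begin{proof}
Label the states so that $C=C_k$ and $z_1\ge\dots\ge z_k\ge z_{k+1}=0$. Let
$i\le k$. Up to time $T_{\oC}$, the number of exits from $C_i$ exceeds the number
of entries into $C_i$ by at most one. Taking expectations,
\[
1\ge\sum_{y\le i}z_yf(y,\oC_i)-\sum_{y>i}z_yf(y,C_i)\ge(z_i-z_{i+1})F(C_i).
\]
Hence $z_i-z_{i+1}\le1/\zeta_q$ for all $i\le k$, so $z_i\le(k+1-i)/\zeta_q$. Sum
over $i$.
\end{proof}

\begin{proof}[Proof of part 1]
We change the rare transitions first, and then the others. For $y\ne t$, let
$r(y,t)=g(y,t)$ if $\max\{f(y,t),g(y,t)\}<\eps\zeta_q$, and $r(y,t)=f(y,t)$
otherwise. Then
\begin{equation}
|f-r|\le\eps\zeta_q\quad\text{and}\quad(1-\beta)r\le g\le(1+\beta)r.\label{hybrid}
\end{equation}
Since $r\le f+g$, there is a transition matrix $q'$ with off-diagonal entries
$q'(t|y)=r(y,t)/(2\mu_y)$. Off the diagonal it has the same support as $\hq$, so it
is irreducible.

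Fix $A\subseteq\oC$. Let $\varphi(y)=\bQ_{y,q'}(A|C)$ for $y\in C$, and let
$\varphi$ be the indicator of $A$ on $\oC$. Then
$\sum_{t\ne y}r(y,t)(\varphi(t)-\varphi(y))=0$ for $y\in C$. Summing the expected
increments of $\varphi(\mathbf{s}_j)$ under $\mathbf{P}_{s,q}$ up to $T_{\oC}$, we
obtain
\begin{align*}
\bQ_{s,q}(A|C)-\varphi(s)
&=\sum_{y\in C}z_y\sum_{t\ne y}f(y,t)\big(\varphi(t)-\varphi(y)\big)\\
&=\sum_{y\in C}z_y\sum_{t\ne y}(f-r)(y,t)\big(\varphi(t)-\varphi(y)\big).
\end{align*}
By (\ref{hybrid}) and Lemma \ref{lemmagreen}, it follows that
\[
\|\bQ_{s,q}(\cdot|C)-\bQ_{s,q'}(\cdot|C)\|_{TV}\le\tfrac12(n-1)k(k+1)\eps .
\]
By (\ref{hybrid}) again, the weight of a $C$-graph under $\hq$ is between
$2^k(1-\beta)^k$ and $2^k(1+\beta)^k$ times its weight under $q'$. By Lemma
\ref{lemmatv}, the two laws on $C$-graphs in Proposition \ref{propfw} are within
$\frac k4\log\rho$ in total variation. The same then holds for
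$\bQ_{s,q'}(\cdot|C)$ and $\bQ_{s,\hq}(\cdot|C)$. Add the two bounds.
\end{proof}

\begin{proof}[Proof of part 2]
With $h_y=\hmu_y/\mu_y$,
\[
\frac{\widehat K_C}{K_C}=\frac{\sum_{y\in C}h_y\mu_y}{\mu_C}\cdot
\frac{g(C,\oC)}{\sum_{y\in C}h_y\,g(y,\oC)}\cdot\frac{F(C)}{g(C,\oC)}.
\]
The product of the first two factors is a ratio of two weighted averages of $h$.
It lies in $[1/R,R]$, because $\max h\le R\min h$ by the proof of Theorem
\ref{thmain}. Next, (\ref{cutlow}) for $C$, and (\ref{cutup}) for the cut $\oC$
with all weights equal to $1$, give
\[
(1-\beta)(1-d_k\eps)\le\frac{g(C,\oC)}{F(C)}\le1+\beta+d_k\eps .
\]
Since $R\ge\rho/(1-d_k\eps)$ by (\ref{size}), the third factor also lies in
$[1/R,R]$.
\end{proof}

\section{Proof of the variation\label{secvariation}}

It remains to prove Theorem \ref{thvariation}. We use the standard fact (see
\cite{Mey89}) that an irreducible chain, watched only while it is in a set $S_1$,
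is an irreducible chain whose stationary distribution is the original one
conditioned on $S_1$. In particular, $f^*$ is a circulation on $S_1$, and
$\zeta_q^*>0$.

\medskip

\begin{proof}[Proof of part 1]
The rows of $q$ and $\hq$ agree outside $S_1$. Hence, under $\hq$ as well, $S_1$ is
reached almost surely from every state, with hitting law $H$. The $\hq$-chain
watched on $S_1$ therefore has transition probabilities $g^*(s,t)/\mu_s$, where
$g^*(s,t)=\sum_ug(s,u)H(u,t)$.

Let $C\subset S_1$ have $k$ elements, $1\le k<n_1$. Put $B=S_1\setminus C$ and
$F^*=f^*(C,B)=f^*(B,C)\ge\zeta_q^*$. Since $H(u,B)=0$ for $u\in C$,
\[
g^*(C,B)=\sum_{s\in C}\sum_{u\in S\setminus C}g(s,u)H(u,B),
\]
and likewise for $f^*$. The sum has $k(n-k)$ terms. In each of them
$0\le H(u,B)\le1$ and, by assumption,
\[
(1-\beta)\big(f(s,u)-\delta\zeta_q^*\big)\le g(s,u)\le(1+\beta)f(s,u)+\delta\zeta_q^*.
\]
Consequently
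\begin{equation}
(1-\beta)\big(1-k(n-k)\delta\big)\le\frac{g^*(C,B)}{F^*}\le1+\beta+k(n-k)\delta.
\label{starcut}
\end{equation}
The lower bound is positive, so the watched $\hq$-chain is irreducible. As $S_1$ is
reached from every state, $\hq$ has a single recurrent class, which contains $S_1$.

Label the states of $S_1$ so that the ratios
$h_s=(\hmu_s/\hmu_{S_1})/(\mu_s/\mu_{S_1})$ satisfy $h_1\ge\dots\ge h_{n_1}$, and
take $C=\{1,\dots,k\}$. The array $(h_sg^*(s,t))$ is a circulation, so
$h_k\,g^*(C,B)\le h_{k+1}\,g^*(B,C)$. Apply (\ref{starcut}) to $C$, and to $B$,
which has $k'=n_1-k$ elements. This gives
\[
\frac{h_k}{h_{k+1}}\le\frac{1+\beta+k'(n-k')\delta}{(1-\beta)(1-k(n-k)\delta)}.
\]
Both $k$ and $k'$ run over $1,\dots,n_1-1$, so the product of these bounds is
$R^*$. Thus $h_1\le R^*h_{n_1}$, and the claim follows from $h_{n_1}\le1\le h_1$.
\end{proof}

\begin{proof}[Proof of part 2]
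Let $C$ be a non-empty proper subset of $S_1$, let $B=S_1\setminus C$, and let
$q_C$ be the restriction of $q$ to $C\times C$. By stationarity, the row vector
$(\mu_s)_{s\in C}$ equals $(f(\oC,s))_{s\in C}\,(I-q_C)^{-1}$. Multiplying on the
right by the column vector $(q(B|s))_{s\in C}$ gives
\[
f(C,B)=\sum_{s\in C}f(\oC,s)\,\bQ_{s,q}(B|C).
\]
Fix $t\in B$. If the chain started at $s\in C$ reaches $t$ before leaving $S_1$,
then its first state outside $C$ lies in $B$. Hence $\bQ_{s,q}(B|C)\ge a$, and
\[
f^*(C,B)\ge f(C,B)\ge a\,f(\oC,C)=aF(C)\ge a\zeta_q^1 .
\]
Take the minimum over $C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ChoMey00} G.~E. Cho and C.~D. Meyer. Markov chain sensitivity measured by
mean first passage times. \emph{Linear Algebra Appl.}, 316:21--28, 2000.

\bibitem{ChoMey01} G.~E. Cho and C.~D. Meyer. Comparison of perturbation bounds for
the stationary distribution of a Markov chain. \emph{Linear Algebra Appl.},
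335:137--150, 2001.

\bibitem{FreWen} M.~I. Freidlin and A.~D. Wentzell. \emph{Random Perturbations of
Dynamical Systems}. Springer, 1984.

\bibitem{FHHP11} W.~S. Fung, R.~Hariharan, N.~J.~A. Harvey and D.~Panigrahi. A
general framework for graph sparsification. In \emph{Proc. 43rd ACM Symposium on
Theory of Computing}, pages 71--80, 2011.

\bibitem{LovSim90} L.~Lov\'asz and M.~Simonovits. The mixing rate of Markov chains,
an isoperimetric inequality, and computing the volume. In \emph{Proc. 31st IEEE
Symposium on Foundations of Computer Science}, pages 346--354, 1990.

\bibitem{Mey89} C.~D. Meyer. Stochastic complementation, uncoupling Markov chains,
and the theory of nearly reducible systems. \emph{SIAM Rev.}, 31:240--272, 1989.

\bibitem{Oci93} C.~A. O'Cinneide. Entrywise perturbation theory and error analysis
for Markov chains. \emph{Numer. Math.}, 65:109--120, 1993.

\bibitem{SQK26} M.~Sangalli, E.~Quaeghebeur and T.~Krak. Lower and upper stationary
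distributions and the limit behaviour of imprecise Markov chains.
arXiv:2612.13469, 2026.

\bibitem{Sch68} P.~J. Schweitzer. Perturbation theory and finite Markov chains.
\emph{J. Appl. Probab.}, 5:401--413, 1968.

\bibitem{SinJer89} A.~Sinclair and M.~Jerrum. Approximate counting, uniform
generation and rapidly mixing Markov chains. \emph{Inform. and Comput.},
82:93--133, 1989.

\bibitem{SolVie03} E.~Solan and N.~Vieille. Perturbed Markov chains.
\emph{J. Appl. Probab.}, 40:107--122, 2003. arXiv:math/0306248.

\bibitem{TVW15} E.~Thiede, B.~Van Koten and J.~Weare. Sharp entrywise perturbation
bounds for Markov chains. \emph{SIAM J. Matrix Anal. Appl.}, 36:917--941, 2015.
arXiv:1410.1431.

\end{thebibliography}

\end{document}
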